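\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Accessible parts of the boundary]{Accessible parts of the boundary via bi-Lipschitz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Azzam: if $0<t<s\leq n-1$ and $\Omega\subseteq\R^n$ has lower $s$-content regular complement, then $\Omega$ has chord-arc subdomains, with prescribed centers, whose boundaries meet $\partial\Omega$ in sets of large $t$-dimensional content. Our subdomains are images of balls under bi-Lipschitz homeomorphisms of $\R^n$. This strengthens the theorem and makes the chord-arc conditions automatic.
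\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the part of the boundary of a domain $\Omega\subseteq\R^n$ that can be reached non-tangentially from a given point $x\in\Omega$. Write $\delta_\Omega(z)=\dist(z,\Omega^c)$. The {\it $c$-visual boundary} $v_x(c)$ consists of the points $y\in\partial\Omega$ that are joined to $x$ by a curve $\gamma$ with
\begin{equation}\label{e:john}
c\,\ell(y,z)\leq\delta_\Omega(z)\quad\text{for all }z\in\gamma,
\end{equation}
where $\ell(y,z)$ is the length of $\gamma$ between $y$ and $z$. We measure its size by the Hausdorff content
\[
\cH^t_\infty(A)=\inf\Big\{\sum(\diam A_i)^t: A\subseteq\bigcup A_i\Big\}.
\]

Apart from its last sentence, the following is the main theorem of Azzam's paper \cite{Azz19}. Chord-arc domains are recalled in Definition \ref{d:cad}.

\begin{main}\label{t:main}
Let $0<t<s\leq n-1$ and $c_0>0$. Let $\Omega\subseteq\R^n$ be a domain whose complement is lower $s$-content regular:
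\begin{equation}\label{e:lcr}
\cH^s_\infty(B(y,r)\setminus\Omega)\geq c_0r^s\quad\text{for all }y\in\partial\Omega,\ 0<r<\diam\partial\Omega.
\end{equation}
There are $C,c>0$, depending only on $s,t,n,c_0$, such that every $x\in\Omega$ with $\delta_\Omega(x)<\diam\partial\Omega$ is the center of a $C$-chord-arc domain $\Omega_x\subseteq\Omega$ with
\begin{equation}\label{e:main}
\cH^t_\infty(v_x(c))\geq\cH^t_\infty(\partial\Omega\cap\partial\Omega_x)\geq C^{-1}\delta_\Omega(x)^t.
\end{equation}
Moreover, $\Omega_x=f(B(x,\delta_\Omega(x)))$ for a $C$-bi-Lipschitz homeomorphism $f$ of $\R^n$ that fixes $x$.
\end{main}

Koskela, Nandi and Nicolau \cite{KNN18} had earlier found John subdomains with this property in bounded simply connected planar domains, for $t<1$. Examples in \cite{Azz19} show that one can allow neither $t=s=n-1$ nor exponents above $n-1$. One motivation comes from Koskela and Lehrb\"ack \cite{KL09}, who derived weighted pointwise Hardy inequalities from lower bounds for the content of $v_x(c)$.

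Gibara and Korte \cite{GK22} estimated the visual boundary in Ahlfors regular metric spaces, using a Poincar\'e inequality where Azzam uses projections. Eriksson-Bique, Gibara, Korte and Shanmugalingam \cite{EGKSa,EGKSb} treated more general spaces, and in \cite{EGKSb} obtained versions with no loss in the exponent. These results concern accessibility by John curves. For chord-arc subdomains, the only earlier proof we know is the original one.

That proof grows a tree of segments from $x$ towards $\partial\Omega$ and thickens it with dilated Whitney cubes. The segments point in unrelated directions, and uniformity, exterior corkscrews and Ahlfors regularity are then each checked by a separate argument.

Here we straighten the tree as it grows, which removes the Whitney cubes and all three arguments. At each node we deform the complement of $\Omega$ so that a piece of it sits directly above the node and has a large horizontal projection. The next branches can then be taken vertical. Each deformation is a rotation on the region where the later ones act, so distortion does not accumulate, and the composition is bi-Lipschitz. In the resulting coordinates, the narrow cones below the nodes miss the complement. Their union is the region below a Lipschitz graph, and this gives $\Omega_x$.

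The idea of choosing a good projection and sliding small balls along parallel lines until they touch the complement is Azzam's. We need only a single-scale count in place of his content estimate for projections, and we prove it by Kaufman's averaging argument \cite{Kau68}. Composing maps on nested sets is a familiar way to straighten or twist a Cantor set; compare MacManus \cite{Mac99}, Vellis \cite{Vel21}, and Fletcher and Vellis \cite{FV21}. Beyond basic measure theory and the flow of a Lipschitz vector field, the only result we use without proof is Frostman's lemma.

\section{Notation}

We write $a\lesssim b$ for $a\leq Cb$, where $C$ is a constant. Open and closed balls are denoted by $B(z,r)$ and $\overline B(z,r)$. Points are written $z=(z',z_n)\in\R^{n-1}\times\R$; we call $z_n$ the {\it height} of $z$ and put $e=(0,\dots,0,1)$. For a unit vector $v$, the orthogonal projection onto $v^\perp$ is $P_v$. An {\it $L$-bi-Lipschitz map} is always a bijection of $\R^n$ which is $L$-Lipschitz and has an $L$-Lipschitz inverse.

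\section{Two lemmas about projections and rotations}

The first lemma finds a good direction. Frostman's lemma \cite[Theorem 8.8]{Mat95} states that a compact set $A\subseteq\R^n$ with $\cH^s_\infty(A)>0$ carries a Borel probability measure $\mu$ with $\mu(B(z,r))\leq C(n)r^s/\cH^s_\infty(A)$ for all $z\in\R^n$ and $r>0$.

\begin{lemma}\label{l:proj}
Given $0<t<s\leq n-1$ and $c_1>0$, there is $\ve\in(0,\frac1{60})$ with the following property. Let $|\xi|=1$, and let $A\subseteq\overline B(\xi,\frac1{20})$ be compact with $\cH^s_\infty(A)\geq c_1$. Then for some unit vector $v\in B(\xi,\frac1{20})$, the set $P_v(A)$ contains at least $\ve^{-t}$ points at mutual distances at least $5\ve$.
\end{lemma}

\begin{proof}
Implicit constants depend only on $n,s,t,c_1$. Let $\mu$ be Frostman's measure on $A$ and put $u=(s+t)/2$. For $w\neq0$, the unit vectors $v$ with $|P_vw|<10\ve$ lie in two caps of radius $\lesssim\ve/|w|$, so they have surface measure $\lesssim\min\{1,\ve/|w|\}^{n-1}\leq(\ve/|w|)^u$. By Fubini's theorem,
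\[
\int_{S^{n-1}}(\mu\times\mu)\{(a,b):|P_v(a-b)|<10\ve\}\,dv
\lesssim\ve^u\iint\frac{d\mu(a)\,d\mu(b)}{|a-b|^u}\lesssim\ve^u.
\]
In the last step we summed over dyadic annuli, using $u<s$. Hence the integrand on the left is $\lesssim\ve^u$ for some unit vector $v\in B(\xi,\frac1{20})$.

Take a maximal $5\ve$-separated subset of $P_v(A)$, with $m$ points, say. The open balls of radius $5\ve$ about these points cover $P_v(A)$. So $A$ is a disjoint union of Borel sets $A_1,\dots,A_m$, each projecting into one of the balls. By Cauchy--Schwarz,
\[
1\leq m\sum_i\mu(A_i)^2\lesssim m\ve^u.
\]
Since $u>t$, this gives $m\geq\ve^{-t}$ when $\ve$ is small enough.
\end{proof}

The second lemma lets us make the good direction vertical without disturbing what lies below.

\begin{lemma}\label{l:twist}
There is an absolute constant $L$ such that, for each unit vector $v$ with $v_n\geq-\frac1{20}$, some $L$-bi-Lipschitz map $T$ satisfies
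\begin{enumerate}[\upshape(i)]
\item $|T(z)|=|z|$ for all $z$;
\item $T(z)=z$ if $|z|\geq2$ or $z_n\leq-\frac12$;
\item on $B(e,\frac14)$, $T$ agrees with a rotation $R$ such that $Re=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a skew-symmetric matrix $M$ with $\|M\|\leq\pi$ so that the rotations $R_\tau=\exp(\tau M)$, $0\leq\tau\leq1$, move $e$ to $v$ along the shortest arc of the sphere. This arc stays at height at least $-\frac1{20}$, so the balls $R_\tau B(e,\frac14)$ stay in
\[
W=\{z:|z|\leq\tfrac32,\ z_n\geq-\tfrac13\}.
\]
Let $T$ be the time-one map of the vector field
\[
X(z)=\max\{0,1-6\dist(z,W)\}\,Mz.
\]
The field is $13\pi$-Lipschitz, so by Gronwall's inequality we may take $L=\exp(13\pi)$. It is orthogonal to $z$, vanishes on the set in (ii), and equals $Mz$ on $W$. These three facts give (i), (ii) and (iii), with $R=R_1$.
\end{proof}

\section{The proof of Theorem \ref{t:main}}

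\begin{definition}\label{d:cad}
A domain $U\subseteq\R^n$ is {\it $C$-chord-arc} if the following hold.
\begin{enumerate}
\item For $y\in\partial U$ and $r>0$, the set $B(y,r)\setminus U$ contains a ball of radius $r/C$. So does $B(y,r)\cap U$ if $r<\diam U$.
\item Any $y,z\in U$ are joined by a Harnack chain of at most
\[
C\Big(1+\log^+\frac{|y-z|}{\min\{\delta_U(y),\delta_U(z)\}}\Big)
\]
balls. This means that consecutive balls meet, and each ball $B$ has $2B\subseteq U$ and radius comparable to $\dist(B,\partial U)$.
\item For $y\in\partial U$ and $0<r<\diam\partial U$,
\[
C^{-1}r^{n-1}\leq\cH^{n-1}(\partial U\cap B(y,r))\leq Cr^{n-1}.
\]
\end{enumerate}
It has {\it center} $x$ if $B(x,C^{-1}\diam U)\subseteq U\subseteq B(x,\diam U)$.
\end{definition}

A ball has these properties, and bi-Lipschitz maps of $\R^n$ preserve them quantitatively. This is immediate except for (2). There, the image of each ball of a chain is a connected set whose diameter is comparable to its distance from the new boundary, so boundedly many admissible balls cover it. Also, if $f$ is $C$-bi-Lipschitz, fixes $x$, and maps $B(x,\delta_\Omega(x))$ into $\Omega$, then the images of the radii satisfy \eqref{e:john} with $c=C^{-2}$. It therefore suffices to find such an $f$ for which the second inequality in \eqref{e:main} holds.

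After a similarity, we may assume that $x=0$, $\delta_\Omega(0)=1$ and $e\in\partial\Omega$. Take $\ve$ from Lemma \ref{l:proj} with $c_1=20^{-s}c_0$, and put $r_k=\ve^k$.

We will construct finite sets $\cP_k\subseteq\R^n$ of {\it nodes} and $L$-bi-Lipschitz maps $F_k$, starting from $\cP_0=\{0\}$ and $F_0=\mathrm{id}$. Write $K_k=F_k^{-1}(\Omega^c)$, and for $p\in\cP_k$ let
\[
B_p=\overline B(p,2r_k),\qquad B_p^+=B(p+r_ke,\tfrac14r_k)\subseteq B_p.
\]
Each $p\in\cP_k$ will have the following properties, which are clear for $k=0$.
\begin{enumerate}[(a)]
\item $|p'-\tilde p'|\geq5r_k$ for all other $\tilde p\in\cP_k$.
\item $F_k$ agrees with an isometry of $\R^n$ on $B_p$.
\item $\dist(p,K_k)=r_k$, and this distance is attained at a point $\xi\in K_k$ with $\xi_n\geq p_n$.
\end{enumerate}
Each $p\in\cP_k$ will also have at least $\ve^{-t}$ {\it children}, and all these children together form $\cP_{k+1}$. Every child $q$ of $p$ will satisfy
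\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $B_q\subseteq B_p^+$;
\item $\dist(I_q,K_{k+1})=r_{k+1}$, where $I_q$ is the vertical segment from $(q',p_n)$ to $q$.
\end{enumerate}
Suppose that $\cP_k$ and $F_k$ have been constructed.

\medskip
\noindent{\bf The next map.} Let $p\in\cP_k$ and let $\xi$ be as in (c). Then $\xi\in\partial K_k$, so $F_k(\xi)\in\partial\Omega$. Since $r_k\leq1<\diam\partial\Omega$, (b) and \eqref{e:lcr} show that $A=K_k\cap\overline B(\xi,r_k/20)$ has $\cH^s_\infty(A)\geq c_1r_k^s$. In the {\it local coordinates} $(z-p)/r_k$, Lemma \ref{l:proj} gives a direction $v$ for $A$. By (c) we have $v_n\geq-\frac1{20}$, so Lemma \ref{l:twist} gives a map $T$ and a rotation $R$. The map $T$ takes $B_p$ onto itself and fixes $\partial B_p$ pointwise.

The balls $B_p$, $p\in\cP_k$, are disjoint by (a). Let $T_k$ equal the corresponding $T$ on each of them and the identity elsewhere, and set
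\[
F_{k+1}=F_k\circ T_k,\qquad\text{so that}\qquad K_{k+1}=T_k^{-1}(K_k).
\]
By (b), $F_{k+1}$ is $L$-Lipschitz on each $B_p$. Off the interiors of these balls it equals $F_k$. Cutting any segment where it crosses the spheres $\partial B_p$, we see that $F_{k+1}$ is $L$-Lipschitz on $\R^n$. The same argument, with the balls $F_k(B_p)$, applies to $F_{k+1}^{-1}$.

\medskip
\noindent{\bf The next nodes.} We work in the local coordinates at $p$. By (c) and (i), $K_{k+1}$ misses $B(0,1)$. Since $A\subseteq B(v,\frac1{10})$, (iii) gives
\[
R^{-1}A\subseteq K_{k+1}\cap B(e,\tfrac1{10}).
\]
As $R^{-1}v=e$, we can choose at least $\ve^{-t}$ points $a\in R^{-1}A$ whose projections $a'$ are at least $5\ve$ apart. For each of them, move up from $(a',0)$ to $a$. The distance to $K_{k+1}$ starts above $\frac9{10}$ and ends at $0$. Let $q$ be the first point where it equals $\ve$. These points $q$ are the children of $p$.

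Property (e) holds by construction. So does (c) for $q$: if a nearest point of $K_{k+1}$ were lower than $q$, then points of $I_q$ just below $q$ would be closer to it, contradicting (e). Next, we have $|q'|<\frac1{10}$, $|q|\geq1-\ve$ and $0\leq q_n<\frac{11}{10}$. Hence $|q_n-1|<\frac1{10}+\ve$, and
\[
B_q\subseteq B(e,\tfrac15+3\ve)\subseteq B(e,\tfrac14).
\]
This is (d). Since $T_k$ maps $B_p^+$ into $B_p$ by a rotation, (b) follows for $q$. Finally, (a) holds for siblings by construction. For children of different parents it follows from (d), since $5r_k-\frac12r_k\geq5r_{k+1}$. This completes the induction.

\medskip
We have $|F_{k+1}-F_k|\leq4r_k$ and $|F_{k+1}^{-1}-F_k^{-1}|\leq4r_k$ everywhere, so $F_k$ converges to an $L$-bi-Lipschitz map $F$. By (d), the maps $T_m$ with $m>k$ move only points of the balls $B_p^+$, $p\in\cP_k$. Thus
\begin{equation}\label{e:stable}
F(z)=F_k(T_k(z))\quad\text{if }z\notin\bigcup_{p\in\cP_k}B_p^+.
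\end{equation}

\begin{lemma}\label{l:E}
The set $E=\bigcap_k\bigcup_{p\in\cP_k}B_p$ satisfies $F(E)\subseteq\Omega^c$ and $\cH^t_\infty(E)\geq\ve^t$.
\end{lemma}

\begin{proof}
If $z\in E$, then $\dist(F_k(z),\Omega^c)\leq3r_k$ for all $k$ by (b) and (c), so $F(z)\in\Omega^c$.

Give the node $0$ mass one, and let each node divide its mass equally among its children. This defines a probability measure $\nu$ on $E$ with $\nu(B_p)\leq r_k^t$ for $p\in\cP_k$. By (a), a set of diameter less than $r_k$ meets at most one of these balls. Hence $\nu(U)\leq\ve^{-t}(\diam U)^t$ for every closed set $U$. Summing over a cover of $E$ finishes the proof.
\end{proof}

We now place a narrow cone below each node. For $y\in\R^{n-1}$, let
\[
g(y)=\max\Big\{\frac12,\ \sup_w\Big(w_n-\frac5\ve|y-w'|\Big)\Big\},
\]
where $w$ runs over all nodes. Then $g$ is $5/\ve$-Lipschitz, and $\frac12\leq g\leq\frac54$ by (d). Put
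\[
D=\{z:|z'|<\tfrac12,\ -\tfrac12<z_n<g(z')\}.
\]

\begin{lemma}\label{l:D}
$F(D)\subseteq\Omega$.
\end{lemma}

\begin{proof}
Let $z\in D$. If $z_n<\frac12$, then $z\in B(0,1)\setminus B_0^+$, so $F(z)=T_0(z)\in B(0,1)\subseteq\Omega$ by \eqref{e:stable} and (i).

Otherwise, some node $w$ satisfies $|z'-w'|<\frac\ve5(w_n-z_n)$. On the line of descent from $0$ to $w$, let $q\in\cP_k$ be the first node higher than $z$. Then $k\geq1$, and the parent $p$ of $q$ satisfies $p_n\leq z_n<q_n$. Since $w\in B_p^+$, we have $w_n-z_n<\frac54r_{k-1}$, and so $|z'-w'|<r_k/4$. Since $w=q$ or $w\in B_q^+$, we also have $|w'-q'|<r_k/4$. Therefore
\[
\dist(z,I_q)=|z'-q'|<r_k/2.
\]
By (a), $z$ lies in no ball $B_{\tilde q}$ with $\tilde q\in\cP_k\setminus\{q\}$, and it is too low to lie in $B_q^+$. So \eqref{e:stable} applies.

If $z_n\leq q_n-r_k/2$, then $T_k(z)=z$ by (ii). If not, then $|z-q|<r_k$, and so $|T_k(z)-q|<r_k$ by (i). In both cases $\dist(T_k(z),I_q)<r_k$. By (e), $T_k(z)\notin K_k$, which says that $F(z)=F_k(T_k(z))\in\Omega$.
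\end{proof}

It remains to parametrize $D$ by a ball. The radial map
\[
\Phi(z)=\frac{|z|\,z}{2\max\{|z'|,|z_n|\}},\qquad\Phi(0)=0,
\]
is bi-Lipschitz and takes $B(0,1)$ onto the cylinder $\{|z'|<\frac12,\ |z_n|<\frac12\}$. The vertical stretch
\[
S(z)=z+(2g(z')-1)\min\{\max\{z_n,0\},\tfrac12\}\,e
\]
fixes $0$ and takes this cylinder onto $D$. It is Lipschitz and maps each vertical line onto itself without decreasing distances, so it is bi-Lipschitz, with constant depending only on $\ve$.

Let $f=F\circ S\circ\Phi$. This map fixes $0$, its bi-Lipschitz constant depends only on $s,t,n,c_0$, and $\Omega_x:=f(B(0,1))=F(D)$ lies in $\Omega$ by Lemma \ref{l:D}. Every node $w$ has $|w'|<\frac14$ and $0\leq w_n\leq g(w')$, so it lies in $\overline D$. Points of $E$ are limits of nodes, so $E\subseteq\overline D$ as well. By Lemma \ref{l:E},
\[
F(E)\subseteq\overline{\Omega_x}\setminus\Omega\subseteq\partial\Omega\cap\partial\Omega_x
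\qquad\text{and}\qquad
\cH^t_\infty(F(E))\geq(\ve/L)^t.
\]
This proves Theorem \ref{t:main}. \qed

\begin{thebibliography}{EGKS23b}

\bibitem[Azz19]{Azz19}
J.~Azzam.
\newblock Accessible parts of the boundary for domains with lower content regular complements.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 44:889--901, 2019. arXiv:1807.04534.

\bibitem[EGKS23a]{EGKSa}
S.~Eriksson-Bique, R.~Gibara, R.~Korte, and N.~Shanmugalingam.
\newblock Traces of Newton-Sobolev functions on the visible boundary of domains in doubling metric measure spaces supporting a $p$-Poincar\'e inequality.
\newblock arXiv:2308.09800, 2023.

\bibitem[EGKS23b]{EGKSb}
S.~Eriksson-Bique, R.~Gibara, R.~Korte, and N.~Shanmugalingam.
\newblock Sharp Hausdorff content estimates for accessible boundaries of domains in metric measure spaces of controlled geometry.
\newblock arXiv:2311.11960, 2023.

\bibitem[FV21]{FV21}
A.~N. Fletcher and V.~Vellis.
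\newblock Decomposing multitwists.
\newblock arXiv:2106.00054, 2021.

\bibitem[GK22]{GK22}
R.~Gibara and R.~Korte.
\newblock Accessible parts of the boundary for domains in metric measure spaces.
\newblock {\em Ann. Fenn. Math.}, 47:695--706, 2022.

\bibitem[Kau68]{Kau68}
R.~Kaufman.
\newblock On Hausdorff dimension of projections.
\newblock {\em Mathematika}, 15:153--155, 1968.

\bibitem[KL09]{KL09}
P.~Koskela and J.~Lehrb\"ack.
\newblock Weighted pointwise Hardy inequalities.
\newblock {\em J. Lond. Math. Soc. (2)}, 79(3):757--779, 2009.

\bibitem[KNN18]{KNN18}
P.~Koskela, D.~Nandi, and A.~Nicolau.
\newblock Accessible parts of boundary for simply connected domains.
\newblock {\em Proc. Amer. Math. Soc.}, 146(8):3403--3412, 2018.

\bibitem[Mac99]{Mac99}
P.~MacManus.
\newblock Catching sets with quasicircles.
\newblock {\em Rev. Mat. Iberoam.}, 15(2):267--277, 1999.

\bibitem[Mat95]{Mat95}
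P.~Mattila.
\newblock {\em Geometry of sets and measures in Euclidean spaces}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem[Vel21]{Vel21}
V.~Vellis.
\newblock Uniformization of Cantor sets with bounded geometry.
\newblock {\em Conform. Geom. Dyn.}, 25:88--103, 2021.

\end{thebibliography}

\end{document}
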